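\documentclass[12pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Bk}{\mathfrak{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rone}{R_{\mathrm{Th1}}}
\newcommand{\Rold}{R_{\mathrm{CWEC}}}
\newcommand{\Rmds}{R^\star_{\mathrm{MDS}}}

\begin{document}
\title{Coded Caching for Multiaccess Design Topologies via Noncommuting Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers multiaccess coded caching (MACC) with $\Gamma$ cache-nodes, each storing a fraction $\mu$ of the library, in which the users are the blocks of a $t$-$(\Gamma,L,\lambda)$ design. We propose a linear scheme with coded placement whose load approaches $\lambda(1-L\mu)\binom{1/\mu}{t}/\binom{L}{t}$. For every fixed $\mu<1/L$ and $\Gamma\to\infty$, this is smaller than the load of Cheng, Wan, Elia and Caire by a factor of at least $t!$. The cache-nodes store derivatives of the files, and the derivations do not commute, so a user decodes different data from every ordering of $t$ of its cache-nodes. We also prove three converse bounds. For the combinatorial topology ($t=L$) and $\Gamma\to\infty$, the scheme is optimal among all schemes within a factor $L+1$ in load, and within a factor $(L+1)^{1/L}\le2$ in memory. Among linear schemes that store each file with an MDS code, it is asymptotically exactly optimal for the combinatorial topology, and also for the worst $t$-$(\Gamma,L,1)$ design whenever a $t$-$(1/\mu,L,1)$ design exists. For the projective plane over $\F_q$ and $\mu\ge1/\Gamma$, it is within an absolute constant of every $\F_q$-linear scheme.
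\end{abstract}

\section{Introduction}
Caching relieves a network at busy hours by moving part of the library close to the users in advance. Maddah-Ali and Niesen (MN)~\cite{MN} showed that a joint design of the placement and the delivery allows one coded transmission to serve many users with different requests. When there are at least as many files as users, their scheme is optimal under uncoded placement~\cite{WTP,YMA}, and is within a factor of $2$ of the optimum in general~\cite{YMA2}.

In the multiaccess coded caching (MACC) model of~\cite{HKD}, the memory resides in $\Gamma$ cache-nodes and every user reads $L$ of them. The original model has a cyclic topology; see~\cite{WWCC} for recent progress on it. The authors in~\cite{MKR} studied the combinatorial topology, which has one user for each $L$-subset of cache-nodes, and their scheme was proved optimal under uncoded placement in~\cite{BE}. For the same topology, Namboodiri and Rajan~\cite{NR} used coded placement to remove the duplicate packets that a user sees in its cache-nodes, keeping the delivery of~\cite{MKR}. They also proved optimality within a factor of $21$ when $L=2$.

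Cheng, Wan, Elia and Caire (CWEC)~\cite{CWEC} generalized the combinatorial topology to $t$-designs and to $t$-group divisible designs ($t$-GDDs). For a $t$-$(\Gamma,L,1)$ design, large $\Gamma$ and a small memory ratio $\mu$, their load is about $\mu^{-t}/\binom Lt$. Delivery algorithms for arbitrary topologies under the MN placement were later given in~\cite{YWC}. To our knowledge the leading term $\mu^{-t}/\binom Lt$ has not been improved. For $t=L$, uncoded placement cannot improve it by~\cite{BE}, and the coded placement in~\cite{NR} leaves it unchanged.

\paragraph*{Main contributions}
We lower this leading term by the factor $t!$ and study how much further it could be lowered.
\begin{itemize}
\item For every topology in which any $t$ cache-nodes have at most $\lambda$ common users, we achieve the load $\lambda(1-L\mu)\binom{1/\mu}{t}/\binom Lt$ (Theorem~\ref{th-scheme}). For $t\ge2$ this is strictly below every point of the $t$-design scheme in~\cite{CWEC} with $4\le\mu\Gamma<\Gamma/L$, and at least $t!$ times below the $t$-GDD scheme in~\cite{CWEC}.
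\item A converse for arbitrary schemes shows that the remaining gap is asymptotically at most $L+1$ for the combinatorial topology, and at most $\mathrm e(t+1)$ for the worst $t$-design when $\mu$ is small (Theorem~\ref{th-general}).
\item Under MDS placement and linear delivery we close the gap for the combinatorial topology, and for the worst $t$-design whenever a design on $1/\mu$ points exists (Theorem~\ref{th-MDS}). The proof uses the fact that a linear decoder needs only one file's worth of symbols from each cache-node.
\item For the projective plane over $\F_q$, we prove order optimality among all $\F_q$-linear schemes (Theorem~\ref{th-plane}).
\end{itemize}
We do not determine the exact optimum over all schemes; see Remark~\ref{rem-open}.

\paragraph*{Notations}
\begin{itemize}
\item $[a]=\{1,\ldots,a\}$, and $\binom xt=x(x-1)\cdots(x-t+1)/t!$ for real $x$.
\item A word over a set is a finite sequence of its elements. We write $|\mathbf w|$ for the length of $\mathbf w$, $\mathbf w\mathbf v$ for concatenation and $\emptyset$ for the empty word.
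\item For an $L$-set $\B$ of integers and a word $\mathbf a$ over $[L]$, the word $\B(\mathbf a)$ is obtained by replacing each letter $i$ with the $i$-th smallest element of $\B$.
\end{itemize}

\section{System Model of MACC}
A server holds $N$ independent files $W_1,\ldots,W_N$, each consisting of $F$ independent uniform symbols from a finite alphabet. Entropy is measured in symbols. There are $\Gamma$ cache-nodes and $K\le N$ users. The access topology is a family $\Bk$ of $K$ subsets of $[\Gamma]$ of size $L$, and user $\B\in\Bk$ reads the cache-nodes in $\B$. Each cache-node has a memory of $M$ files, and throughout the paper we put
\[
\mu=M/N,\qquad \nu=1/\mu .
\]
A scheme has two phases.
\begin{itemize}
\item \textbf{Placement phase:} Before the requests are known, cache-node $\gamma$ stores a function $Z_\gamma$ of the library, of at most $MF$ symbols.
\item \textbf{Delivery phase:} For the request vector $\mathbf d=(d_\B)_{\B\in\Bk}$, the server broadcasts a function $X_{\mathbf d}$ of the library, of at most $RF$ symbols. User $\B$ must recover $W_{d_\B}$ from $\mathbf d$, $X_{\mathbf d}$ and $(Z_\gamma)_{\gamma\in\B}$.
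\end{itemize}
The optimal load $R^\star$ is the infimum of $R$ over all schemes, alphabets and $F$. As in~\cite{NR}, and unlike in~\cite{CWEC}, the placement may be coded. A scheme is \emph{linear} if the alphabet is a field and all $Z_\gamma$ and $X_{\mathbf d}$ are linear in the library. In that case user $\B$ can decode if and only if
\begin{equation}\label{eq-kernel}
X_{\mathbf d}=0\ \text{ and }\ Z_\gamma=0\ \text{ for all }\gamma\in\B\quad\Longrightarrow\quad W_{d_\B}=0 ,
\end{equation}
and the decoder can then be chosen linear.

\begin{definition}[MDS placement and retrieval size]\label{def-MDS}
Let $\nu$ be an integer. A placement is \emph{MDS} if $Z_\gamma=(Z_{\gamma,n})_{n\in[N]}$, where $Z_{\gamma,n}$ is a function of $W_n$ with $F/\nu$ symbols and any $\nu$ of $Z_{1,n},\ldots,Z_{\Gamma,n}$ determine $W_n$. A scheme has \emph{retrieval size} $\rho$ if, for every $\mathbf d$ and $\B$, user $\B$ can decode from $X_{\mathbf d}$ and $(Y_{\B,\gamma})_{\gamma\in\B}$, where $Y_{\B,\gamma}$ is a function of $Z_\gamma$ and $\mathbf d$ with at most $\rho F$ symbols.
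\hfill$\square$
\end{definition}
Every linear scheme has retrieval size $1$. Indeed, its decoder has the form $W_{d_\B}=\mathbf DX_{\mathbf d}+\sum_{\gamma\in\B}\mathbf C_\gamma Z_\gamma$, and we may take $Y_{\B,\gamma}=\mathbf C_\gamma Z_\gamma$.

\section{Combinatorial Designs}
\begin{definition}[Packing and design]
Let $1\le t\le L$. A family of $L$-subsets (blocks) of $[\Gamma]$ is a $t$-$(\Gamma,L,\lambda)$ \emph{packing} if each $t$-subset of $[\Gamma]$ lies in at most $\lambda$ blocks. It is a $t$-$(\Gamma,L,\lambda)$ \emph{design} if each lies in exactly $\lambda$ blocks.
\hfill$\square$
\end{definition}
A design has $\lambda\binom\Gamma t/\binom Lt$ blocks. The combinatorial topology is the $L$-$(\Gamma,L,1)$ design, and a $t$-GDD of index $\lambda$ is a packing with the same $\lambda$.

We call $\Gamma$ \emph{admissible} if $\binom{L-i}{t-i}$ divides $\binom{\Gamma-i}{t-i}$ for $0\le i<t$. Writing the quotient as a ratio of falling factorials shows that every $\Gamma\equiv L\pmod{L!}$ is admissible. Our converse bounds use the following form of the existence theorem for designs.

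\begin{lemma}[\cite{GKLO}; see also~\cite{Keevash}]\label{le-GKLO}
For $2\le t<L$ there is $c>0$ such that the following holds for all large $\Gamma$. Let $\mathcal G$ be a family of $t$-subsets of $[\Gamma]$. Suppose that each $(t-1)$-set lies in at least $(1-c)\Gamma$ members, and that for $0\le i<t$ the number of members containing any given $i$-set is divisible by $\binom{L-i}{t-i}$. Then $\mathcal G$ can be partitioned into families, each consisting of all $t$-subsets of an $L$-set.
\hfill$\square$
\end{lemma}

\begin{lemma}\label{le-embed}
Let $t\ge2$. Any fixed $t$-$(m,L,1)$ packing is contained in a $t$-$(\Gamma,L,1)$ design for all large admissible $\Gamma$.
\hfill$\square$
\end{lemma}
\begin{proof}
The case $t=L$ is trivial. Otherwise apply Lemma~\ref{le-GKLO} to the $t$-subsets not covered by the packing. Only a bounded number of $t$-subsets are missing, and each block through an $i$-set removes exactly $\binom{L-i}{t-i}$ of the $t$-subsets containing it.
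\end{proof}

Our benchmark is the following result.
\begin{lemma}[\cite{CWEC}]\label{le-CWEC}
For a $t$-$(\Gamma,L,1)$ design with $t\ge2$ and an integer $s=\mu\Gamma\le\Gamma-L$, the load
\begin{equation}\label{eq-CWEC}
\Rold=\frac{\binom{\Gamma}{s+t}-K\binom{L}{s+t}-\sum_{i=1}^{s-1}\binom{L}{t+i}\binom{\Gamma-L}{s-i}}{\binom\Gamma s\binom Lt}
\end{equation}
is achievable when $s\ge1$.
\hfill$\square$
\end{lemma}

\section{Main results}
We first state the load of the proposed scheme, which is described in Section~\ref{sec-scheme}.

\begin{theorem}[Derivation scheme]\label{th-scheme}
If the access topology is a $t$-$(\Gamma,L,\lambda)$ packing and $0<\mu\le1/L$, then
\begin{equation}\label{eq-load}
R^\star\le\Rone:=\lambda(1-L\mu)\frac{\binom\nu t}{\binom Lt}.
\end{equation}
Loads arbitrarily close to $\Rone$ are achieved by linear schemes over any finite field $\F$. If $\nu>L$ is an integer and $|\F|\ge\Gamma$, the placement can be chosen to be MDS.
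\hfill$\square$
\end{theorem}
The factor $\lambda\binom\nu t/\binom Lt$ is the number of blocks of a design on $\nu$ points. Thus, however large the network is, it can be served at the cost of unicasting to the users of a network with only $N/M$ cache-nodes.

The next three theorems are converse results, in which $\lambda=1$. They are proved in Sections~\ref{sec-general}, \ref{sec-MDS} and~\ref{sec-plane}.

\begin{theorem}[Arbitrary schemes]\label{th-general}\
\begin{enumerate}
\item For the combinatorial topology with $L\le\nu\le\Gamma$, and $b=\binom{\lfloor\nu\rfloor}{L}$,
\begin{equation}\label{eq-general}
\frac{1}{L+1}\binom{\nu-1}{L}-\frac{b(b-1)}{N-b+1}\le R^\star\le\Rone=\binom{\nu-1}{L}.
\end{equation}
\item Fix $2\le t\le L$ and a sufficiently large $\nu$. For all large admissible $\Gamma$, some $t$-$(\Gamma,L,1)$ design satisfies $R^\star\ge\Rone/(\mathrm e(t+1))$ for every $N\ge K$.\hfill$\square$
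\end{enumerate}
\end{theorem}

\begin{theorem}[Exact load under MDS placement]\label{th-MDS}
Fix $\rho\ge1$ and an integer $\nu>L$. Let $\Rmds$ be the infimum of the loads of all schemes, linear or not, with MDS placement and retrieval size $\rho$.
\begin{enumerate}
\item For the combinatorial topology with $\Gamma\ge\nu$,
\begin{equation}\label{eq-MDS}
\Big(1-\frac{\rho L\nu}{\Gamma-L}\Big)\Rone\le\Rmds\le\Rone .
\end{equation}
The same holds, with $t=2$, for the design formed by the lines of a finite affine or projective space, if $\nu$ is the number of points of one of its subspaces.
\item If $t\ge2$ and a $t$-$(\nu,L,1)$ design exists, then the maximum of $\Rmds$ over all $t$-$(\Gamma,L,1)$ designs tends to $\Rone$ as $\Gamma\to\infty$ through admissible values, uniformly in $N\ge K$.\hfill$\square$
\end{enumerate}
\end{theorem}

Theorems~\ref{th-general} and~\ref{th-MDS} rely on subdesigns with about $\nu$ points. The last result needs no subdesign, and it allows coding across files.

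\begin{theorem}[Projective planes]\label{th-plane}
Let the topology be the $2$-$(q^2+q+1,q+1,1)$ design formed by the lines of the projective plane over $\F_q$, and let $1/\Gamma\le\mu\le1/L$. Every linear scheme over a field with the same characteristic as $\F_q$ has load at least $\Rone/36$.
\hfill$\square$
\end{theorem}

\subsection{Performance analysis of the scheme in Theorem~\ref{th-scheme}}
We begin with the $t$-design scheme in~\cite{CWEC}. The following comparison is proved in Appendix~\ref{app-compare}.
\begin{corollary}\label{cor-compare}
For a $t$-$(\Gamma,L,1)$ design with $t\ge2$ and an integer $s=\mu\Gamma$ with $4\le s<\Gamma/L$,
\[
\frac{\Rold}{\Rone}\ge t!\prod_{i=1}^{t}\frac{s}{s+i}>1 .
\]
The middle term tends to $t!$ as $s\to\infty$.
\hfill$\square$
\end{corollary}
For $\lambda>1$ both loads are multiplied by $\lambda$. Some condition on $s$ is unavoidable, since for $t=L$ and $s=1$ the bound~\eqref{eq-general} shows that $\Rold$ is optimal as $N\to\infty$. For $s=2,3$ either scheme may be the better one, as Table~\ref{tab} illustrates for $s=2$.

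\begin{table}[ht]
\centering
\caption{The loads in~\eqref{eq-CWEC} and~\eqref{eq-load}.}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
Design & $\mu$ & $\Rold$ & $\Rone$\\ \hline
$2$-$(15,3,1)$ & $2/15$ & $4.295$ & $4.875$\\
$2$-$(15,3,1)$ & $3/15$ & $2.152$ & $1.333$\\
$2$-$(15,3,1)$ & $4/15$ & $1.168$ & $0.344$\\
$5$-$(24,8,1)$ & $2/24$ & $21.97$ & $4.714$\\
$3$-$(1000,4,1)$ & $50/1000$ & $1520$ & $228$\\ \hline
\end{tabular}
\end{table}

Next consider a $t$-GDD of index $1$ with groups of size $q>L$. The scheme in~\cite{CWEC} works at $\mu=1/q$, and the smallest load stated there is $(q-1)^t/\binom Lt$. Theorem~\ref{th-scheme} gives
\[
\Rone=\frac{(q-L)(q-1)\cdots(q-t+1)}{t!\binom Lt}\le\frac1{t!}\cdot\frac{(q-1)^t}{\binom Lt}.
\]

Finally consider the combinatorial topology with $L\ge2$ and $\mu<1/L$ fixed, and $\Gamma\to\infty$.
\begin{itemize}
\item The optimal load under uncoded placement~\cite{BE} tends to $(\nu-1)^L$, which exceeds $L!\,\Rone$.
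\item The scheme in~\cite{NR} has load $\binom{\Gamma}{j+L}/\binom\Gamma j$ at the memory given by $1-L\mu=\binom{\Gamma-L}{j}/\binom\Gamma j$. With $z=(1-L\mu)^{1/L}$, this load tends to $z^L/(1-z)^L$. Since $1-i\mu\ge z^i$ for $0\le i\le L$, we have
\[
\Rone=z^L\prod_{i=0}^{L-1}\Big(1-\frac{z^L}{1-i\mu}\Big)^{-1}\le\frac{z^L}{\prod_{k=1}^L(1-z^k)} .
\]
So the gain over~\cite{NR} is at least $\prod_{k=1}^L(1+z+\cdots+z^{k-1})$. This is larger than $1$ for every $\mu$, and tends to $L!$ as $\mu\to0$.
\item Since $N\ge K\to\infty$, the additive term in~\eqref{eq-general} vanishes and the gap in load is at most $L+1$. Multiplying $\mu$ by $\theta=(L+1)^{1/L}$ divides each factor of $\binom{\nu-1}{L}$ by at least $\theta$, or brings the load to zero. Hence, with $\theta$ times the memory, the proposed scheme is asymptotically at least as good as any scheme. Note that $\theta\le\sqrt3$ here, and $\theta\to1$ as $L\to\infty$.
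\end{itemize}

\begin{remark}[Limitations]\label{rem-open}
The natural stronger statement is that $R^\star\to\binom{\nu-1}{L}$ for the combinatorial topology, with no restriction on the scheme. We prove this only within the class of Theorem~\ref{th-MDS}. For $L=1$, the factor $L+1$ left by Theorem~\ref{th-general} is the factor $2$ in~\cite{YMA2}. We also do not claim that~\eqref{eq-load} is order optimal for every individual design. Lastly, the subpacketization of our construction is at least exponential in $\Gamma^t$, whereas that of~\cite{CWEC} is exponential in $\Gamma$.
\hfill$\square$
\end{remark}

\subsection{Sketch of the scheme in Theorem~\ref{th-scheme}}
Take the $2$-$(7,3,1)$ design. We regard subfiles as polynomials in variables $y_a$ of degree $1$ and $y_{ab}$ of degree $2$, where $a,b\in[7]$ and $y_{ab}\ne y_{ba}$ for $a\ne b$. Cache-node $a$ stores $\partial_af$ for every subfile $f$, where
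\[
\partial_a=\frac{\partial}{\partial y_a}+\sum_{b}y_b\frac{\partial}{\partial y_{ab}} .
\]
Then $\partial_b\partial_ay_{cd}$ equals $1$ if $(c,d)=(a,b)$ and $0$ otherwise.

Each file has six subfiles. The subfiles requested by user $\{1,2,4\}$ are labelled $f_{12}$, $f_{21}$, $f_{14}$, $f_{41}$, $f_{24}$, $f_{42}$, and similarly for the other users. No label occurs twice, because $\lambda=1$. The server sends the single polynomial $X=\sum_{c\ne d}y_{cd}f_{cd}$. By the product rule,
\[
\partial_2\partial_1X=f_{12}+\sum_{c\ne d}\Big((\partial_1y_{cd})\,\partial_2f_{cd}+\partial_2(y_{cd}\,\partial_1f_{cd})\Big).
\]
The sum can be computed from cache-nodes $1$ and $2$, so the user obtains $f_{12}$. From $\partial_1\partial_2X$ it obtains the different subfile $f_{21}$. Commuting derivations would give one subfile for each unordered pair, and this accounts for the factor $t!$.

Section~\ref{sec-scheme} chooses the dimensions so that lowering the degree by one multiplies the size by exactly $\mu$. Then $X$ is $\nu^2$ times as large as a subfile, and the load is $\nu^2/6$. Using longer words as well reduces it to $(\nu-1)(\nu-3)/6$.

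\section{Multiaccess coded caching scheme via derivations: Proof of Theorem~\ref{th-scheme}}\label{sec-scheme}
The right side of~\eqref{eq-load} is continuous in $\mu$, and memory may be left unused. We may therefore assume that $\mu<1/L$ is rational. Fix a finite field $\F$ of characteristic $p$ and an integer $h\ge t$.

\subsection{Spaces and operators}
Take a variable $y_{\mathbf w}$ of degree $|\mathbf w|$ for each word $\mathbf w$ over $[\Gamma]$ with $1\le|\mathbf w|\le h$, and put $y_\emptyset=1$. Let $P$ be the commutative polynomial ring over $\F$ in these variables, modulo the $p$-th powers of the variables. It is finite-dimensional and graded, say $P=P_0\oplus\cdots\oplus P_D$. For $\gamma\in[\Gamma]$, define a derivation $\partial_\gamma$ by its values on the variables:
\[
\partial_\gamma y_{\mathbf w}=\begin{cases}y_{\mathbf v}&\text{if }\mathbf w=\gamma\mathbf v,\\ 0&\text{if $\mathbf w$ does not begin with $\gamma$.}\end{cases}
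\]
It is well defined on $P$ because a derivation kills $p$-th powers, and it maps $P_i$ into $P_{i-1}$. For $\mathbf w=w_1\cdots w_k$ let $\partial_{\mathbf w}=\partial_{w_k}\cdots\partial_{w_1}$. Then
\begin{equation}\label{eq-prefix}
\partial_{\mathbf w}y_{\mathbf w'}=\begin{cases}y_{\mathbf v}&\text{if }\mathbf w'=\mathbf w\mathbf v,\\ 0&\text{if $\mathbf w'$ does not begin with $\mathbf w$.}\end{cases}
\end{equation}
Such letter-deleting derivations are classical in the theory of free Lie algebras and iterated integrals~\cite{Reutenauer}. We need only~\eqref{eq-prefix} and the product rule.

Choose nonzero vector spaces $A_0,\ldots,A_{D+h+1}$ over $\F$ with $\dim A_{i+1}=\mu\dim A_i$, which is possible since $\mu$ is rational. For $0\le k\le h+1$ define
\begin{equation}\label{eq-V}
V_k=\bigoplus_{i=0}^DP_i\otimes A_{i+k},\qquad\text{so that}\qquad\dim V_k=\mu^k\dim V_0 .
\end{equation}
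For each $\gamma$ and $i$, let $G_\gamma:A_i\to A_{i+1}$ be any linear map. These maps matter only in Section~\ref{sub-MDS} and may be taken to be zero until then. Put
\[
\nabla_\gamma=\partial_\gamma\otimes1+1\otimes G_\gamma:\ V_k\to V_{k+1},\qquad\nabla_{\mathbf w}=\nabla_{w_{|\mathbf w|}}\cdots\nabla_{w_1}.
\]
Multiplying the first tensor factor by $g\in P_j$, where $j\le k$, maps $V_k$ into $V_{k-j}$, and
$\nabla_\gamma(gf)=(\partial_\gamma g)f+g\nabla_\gamma f$.
Induction on $|\mathbf w|$ gives
\begin{equation}\label{eq-Leibniz}
\nabla_{\mathbf w}(gf)=(\partial_{\mathbf w}g)f\qquad\text{if }\nabla_\gamma f=0\text{ for every letter $\gamma$ of $\mathbf w$}.
\end{equation}

\subsection{Placement phase}
Let $\Omega$ be the set of words over $[L]$ that have length at most $h$ and contain at least $t$ distinct letters. Each file is split as
\[
W_n=(W_{n,\mathbf a})_{\mathbf a\in\Omega},\qquad W_{n,\mathbf a}\in V_{|\mathbf a|},
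\]
so that $F=\dim V_0\sum_{\mathbf a\in\Omega}\mu^{|\mathbf a|}$. Cache-node $\gamma$ stores
\[
Z_\gamma=\big(\nabla_\gamma W_{n,\mathbf a}\ \big|\ n\in[N],\ \mathbf a\in\Omega\big).
\]
By~\eqref{eq-V} this is $\mu NF=MF$ symbols. The placement does not depend on which packing is used.

\subsection{Delivery phase}
For $\B\in\Bk$ and $\mathbf a\in\Omega$, let $\mathcal T$ be the set of the first $t$ distinct letters of $\B(\mathbf a)$. At most $\lambda$ blocks contain $\mathcal T$. Let $\ell(\B,\mathbf a)\in[\lambda]$ be the position of $\B$ among them in a fixed order of $\Bk$. The server sends
\[
X_\ell=\sum_{(\B,\mathbf a):\ \ell(\B,\mathbf a)=\ell}y_{\B(\mathbf a)}W_{d_\B,\mathbf a}\ \in V_0,\qquad\ell\in[\lambda].
\]

Let us verify~\eqref{eq-kernel}. Assume that all $X_\ell$ and all $Z_\gamma$ with $\gamma\in\B$ are zero. Take $\mathbf a\in\Omega$ and $\ell=\ell(\B,\mathbf a)$. By~\eqref{eq-Leibniz},
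\[
0=\nabla_{\B(\mathbf a)}X_\ell=\sum_{(\B',\mathbf a'):\ \ell(\B',\mathbf a')=\ell}\big(\partial_{\B(\mathbf a)}y_{\B'(\mathbf a')}\big)W_{d_{\B'},\mathbf a'} .
\]
By~\eqref{eq-prefix}, a term can be nonzero only if $\B'(\mathbf a')$ begins with $\B(\mathbf a)$. The two words then have the same set $\mathcal T$. Since $\B$ and $\B'$ have the same position among the blocks containing $\mathcal T$, we get $\B'=\B$. Hence
\[
0=W_{d_\B,\mathbf a}+\sum_{\mathbf b\ne\emptyset:\ \mathbf a\mathbf b\in\Omega}y_{\B(\mathbf b)}W_{d_\B,\mathbf a\mathbf b}.
\]
Downward induction on $|\mathbf a|$, starting from $|\mathbf a|=h$, gives $W_{d_\B}=0$. So every user can decode.

\subsection{Transmission load}
The load is $\lambda\dim V_0/F=\lambda/\sum_{\mathbf a\in\Omega}\mu^{|\mathbf a|}$. A word with at least $t$ distinct letters factors uniquely as $c_1\mathbf u_1c_2\mathbf u_2\cdots c_t\mathbf u_t$. Here $c_1,\ldots,c_t$ are distinct letters, $\mathbf u_i$ is a word over $\{c_1,\ldots,c_i\}$ for $i<t$, and $\mathbf u_t$ is a word over $[L]$. Therefore
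\[
\lim_{h\to\infty}\sum_{\mathbf a\in\Omega}\mu^{|\mathbf a|}
=\frac{L(L-1)\cdots(L-t+1)\,\mu^t}{(1-L\mu)\prod_{i=1}^{t-1}(1-i\mu)}
=\frac{\binom Lt}{(1-L\mu)\binom\nu t},
\]
and the load tends to $\Rone$.

\subsection{Making the placement MDS}\label{sub-MDS}
Suppose that $\nu$ is an integer and that $\alpha_1,\ldots,\alpha_\Gamma\in\F$ are distinct. Identify $A_i$ with $(A_{i+1})^\nu$ and let $G_\gamma(x_0,\ldots,x_{\nu-1})=\sum_j\alpha_\gamma^jx_j$. By the Vandermonde determinant, any $\nu$ of these maps have trivial common kernel.

Let $f\in V_k$ be nonzero, and let $f_i\in P_i\otimes A_{i+k}$ be its nonzero component with the largest $i$. The component of $\nabla_\gamma f$ in $P_i\otimes A_{i+k+1}$ is $(1\otimes G_\gamma)f_i$, which cannot vanish for $\nu$ different values of $\gamma$. So any $\nu$ cache-nodes determine every subfile, and the placement is MDS. This completes the proof.

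\section{Converse bound for arbitrary schemes: Proof of Theorem~\ref{th-general}}\label{sec-general}
The following lemma combines the chain of entropy inequalities in~\cite{YMA2} with the ordering of users by their cache-nodes in~\cite{BE}.

\begin{lemma}\label{le-chain}
If some set of $m$ cache-nodes contains $b\ge1$ blocks of the topology, then
\[
R^\star\ge b\Big(1-\frac{L(m+1)}{L+1}\cdot\frac{M}{N-b+1}\Big).
\]
\hfill$\square$
\end{lemma}
\begin{proof}
In a random order of the $m$ cache-nodes, the last point of a block has expected position $L(m+1)/(L+1)$. So we can fix an order, and list the blocks as $\B_1,\ldots,\B_b$, such that the positions $m_1\le\cdots\le m_b$ of their last points satisfy $\sum_im_i\le bL(m+1)/(L+1)$.

Let $Z^{(i)}$ be the content of the first $m_i$ cache-nodes. Let the users $\B_i$ request distinct files $d_i$, and put $U_i=(Z^{(i)},W_{d_1},\ldots,W_{d_{i-1}})$. The pair $(X_{\mathbf d},U_i)$ determines $W_{d_i}$, so
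\[
H(X_{\mathbf d}\mid U_i)=H(W_{d_i}\mid U_i)+H(X_{\mathbf d}\mid U_i,W_{d_i}).
\]
For $i<b$ the last term is at least $H(X_{\mathbf d}\mid U_{i+1})$. Summing over $i$ gives $RF\ge\sum_iH(W_{d_i}\mid U_i)$.

Now average over all choices of distinct $d_1,\ldots,d_b$. For fixed $d_1,\ldots,d_{i-1}$, the other $N-i+1$ files have joint entropy at least $(N-i+1)F-m_iMF$ given $U_i$. Hence the average of $H(W_{d_i}\mid U_i)$ is at least $F-m_iMF/(N-b+1)$, and the lemma follows.
\end{proof}

For part 1), take $m=\lfloor\nu\rfloor$ and $b=\binom mL$. Put $c=\mu L(m+1)/(L+1)$, which is at most $1$ because $L\le m\le\nu$. Lemma~\ref{le-chain} gives
\[
R^\star\ge b(1-c)-\frac{b(b-1)}{N-b+1}.
\]
For this $m$, the expression $b(1-c)$ is affine in $\mu$, and it agrees with $\frac1{L+1}\binom{1/\mu-1}{L}$ at $\mu=1/(m+1)$ and at $\mu=1/m$. The latter function is convex on $(0,1/L]$, being a product of nonnegative decreasing convex functions. It is therefore at most $b(1-c)$ between these two points, which proves~\eqref{eq-general}.

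For part 2), let $\beta=\frac{t(L+1)}{(t+1)L}$, and let $m$ be the largest integer with $m+1\le\beta\nu$ and $m\equiv L\pmod{L!}$. For large $\nu$, a $t$-$(m,L,1)$ design exists by Lemma~\ref{le-embed}. It has $b=\binom mt/\binom Lt$ blocks. As $\nu\to\infty$ we have $b/\Rone\to\beta^t>(1+1/t)^{-t}>1/\mathrm e$, so $b>\Rone/\mathrm e$ for all large $\nu$. Fix such a $\nu$ and embed this design in a $t$-$(\Gamma,L,1)$ design. Lemma~\ref{le-chain} yields
\[
R^\star\ge b\Big(1-\frac t{t+1}\cdot\frac{N}{N-b+1}\Big).
\]
Since $N\ge K$, the right side tends to $b/(t+1)$ as $\Gamma\to\infty$. This proves part 2).

\section{Converse bound under MDS placement: Proof of Theorem~\ref{th-MDS}}\label{sec-MDS}
The upper bounds follow from Theorem~\ref{th-scheme}, because linear schemes have retrieval size $1$. For the lower bounds, the idea is that a cache-node serves only a small fraction of the users. Everything retrieved from it therefore says little about the file of a typical user who is not connected to it.

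\begin{lemma}\label{le-retrieval}
Let $\Bk'\subseteq\Bk$, and let $\Sset$ be a random $\nu$-subset of $[\Gamma]$ that always contains exactly $b$ blocks of $\Bk'$. Suppose that $\Pr[\B\cup\{\gamma\}\subseteq\Sset]\le\pi$ for all $\B\in\Bk'$ and $\gamma\notin\B$. Then
\[
\Rmds\ge b(1-L\mu)-\pi\rho L|\Bk'| .
\]
\hfill$\square$
\end{lemma}
\begin{proof}
Fix a request vector with distinct entries and an order of $\Bk'$. All blocks below belong to $\Bk'$. Write $Z_{\gamma,\B}$ for $Z_{\gamma,d_\B}$, let $Y_\gamma=(Y_{\B,\gamma})_{\B\ni\gamma}$, and define
\[
\iota(\gamma,\B)=I\big(Z_{\gamma,\B};Y_\gamma\mid(Z_{\gamma,\B'})_{\B'<\B}\big)\ge0 .
\]
These numbers do not depend on $\Sset$. By the chain rule,
\begin{equation}\label{eq-iota}
\sum_\gamma\sum_\B\iota(\gamma,\B)\le\sum_\gamma H(Y_\gamma)\le\rho L|\Bk'|F .
\end{equation}

Fix a value of $\Sset$. By Definition~\ref{def-MDS}, the map $W_n\mapsto(Z_{\gamma,n})_{\gamma\in\Sset}$ is a bijection. So the variables $Z_{\gamma,n}$ with $\gamma\in\Sset$ and $n\in[N]$ are independent, each with entropy $\mu F$. The message $X_{\mathbf d}$ and $(Y_\gamma)_{\gamma\in\Sset}$ determine $W_{d_\B}$ for every $\B\subseteq\Sset$. Therefore
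\begin{align*}
RF&\ge H\big((W_{d_\B})_{\B\subseteq\Sset}\mid(Y_\gamma)_{\gamma\in\Sset}\big)\\
&\ge H\big((Z_{\gamma,\B})_{\gamma\in\Sset,\ \B\subseteq\Sset\setminus\{\gamma\}}\mid(Y_\gamma)_{\gamma\in\Sset}\big)\\
&=\sum_{\gamma\in\Sset}H\big((Z_{\gamma,\B})_{\B\subseteq\Sset\setminus\{\gamma\}}\mid Y_\gamma\big)\\
&\ge\sum_{\gamma\in\Sset}\ \sum_{\B\subseteq\Sset\setminus\{\gamma\}}\big(\mu F-\iota(\gamma,\B)\big).
\end{align*}
The equality holds because the $Z_\gamma$ with $\gamma\in\Sset$ are independent and $Y_\gamma$ is a function of $Z_\gamma$. The last step applies the chain rule and then conditions each term on all $Z_{\gamma,\B'}$ with $\B'<\B$. The double sum has $b(\nu-L)$ terms. Taking the expectation over $\Sset$ and using~\eqref{eq-iota} proves the lemma.
\end{proof}

In both parts of the theorem we have $b=\binom\nu t/\binom Lt$, so that $b(1-L\mu)=\Rone$.

For part 1), take $\Bk'=\Bk$. Let $\Sset$ be a uniform $\nu$-subset in the combinatorial topology, and a uniform subspace with $\nu$ points in the geometric designs. By symmetry, all $K(\Gamma-L)$ pairs $(\gamma,\B)$ with $\gamma\notin\B$ are equally likely to lie in $\Sset$. Thus we may take $\pi=\frac{b(\nu-L)}{K(\Gamma-L)}$, and Lemma~\ref{le-retrieval} gives~\eqref{eq-MDS}.

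For part 2), let $\mathfrak A$ be a $t$-$(\nu,L,1)$ design and let $g$ be a positive integer. We glue $g^b$ copies of $\mathfrak A$ by a product construction, in the manner of Armstrong's realization of functional dependencies~\cite{Armstrong}. For $\mathbf x=(x_{\mathcal A})_{\mathcal A\in\mathfrak A}\in[g]^{\mathfrak A}$, $i\in[\nu]$ and $\mathcal A\in\mathfrak A$, define points, blocks and $\nu$-sets by
\[
\gamma_i(\mathbf x)=\big(i,(x_{\mathcal A'})_{\mathcal A'\not\ni i}\big),\qquad
\B_{\mathcal A}(\mathbf x)=\{\gamma_i(\mathbf x)\mid i\in\mathcal A\},\qquad
\Sset(\mathbf x)=\{\gamma_i(\mathbf x)\mid i\in[\nu]\}.
\]
Let $\Bk'$ be the set of all blocks $\B_{\mathcal A}(\mathbf x)$. It has the following properties.
\begin{itemize}
\item The block $\B_{\mathcal A}(\mathbf x)$ does not depend on $x_{\mathcal A}$. Any $t$ of its points determine $\mathcal A$. They also determine every $x_{\mathcal A'}$ with $\mathcal A'\ne\mathcal A$, because $\mathcal A'$ misses at least one of their $t$ first coordinates. Hence $\Bk'$ is a packing with $\lambda=1$, and $|\Bk'|=bg^{b-1}$.
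\item The blocks of $\Bk'$ inside $\Sset(\mathbf x)$ are exactly the $b$ blocks $\B_{\mathcal A}(\mathbf x)$.
\item If $i\notin\mathcal A$, then $\gamma_i(\mathbf x)$ records $x_{\mathcal A}$. So $\gamma_i(\mathbf x)$ and $\B_{\mathcal A}(\mathbf x)$ together determine $\mathbf x$.
\end{itemize}
By Lemma~\ref{le-embed}, $\Bk'$ lies in a $t$-$(\Gamma,L,1)$ design for all large admissible $\Gamma$. Apply Lemma~\ref{le-retrieval} to this design with uniform $\mathbf x$ and $\pi=g^{-b}$. We obtain $\Rmds\ge\Rone-\rho Lb/g$. Since $g$ is arbitrary, part 2) follows.

\section{Converse bound for projective planes: Proof of Theorem~\ref{th-plane}}\label{sec-plane}
The proof is a polynomial version of the product inequality for the minimum ranks of a graph and its complement~\cite{Peeters}. Put $s=\mu\Gamma\ge1$, which need not be an integer. Since $\nu\le\Gamma$,
\begin{equation}\label{eq-plane}
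\Rone=(1-L\mu)K\frac{\nu(\nu-1)}{\Gamma(\Gamma-1)}\le(1-L\mu)\frac K{s^2}.
\end{equation}
Lemma~\ref{le-chain} with $m=L$ and $b=1$ gives $R\ge1-L\mu$. If $3s>L$, then $K\le L^2$ and~\eqref{eq-plane} give $\Rone\le9R$. We may thus assume $3s\le L$, so that $k=\lceil3s\rceil$ satisfies $3\le k\le q+1$. Extending scalars, we may also assume that the field $\F$ of the scheme contains $\F_q$.

Represent each line $\B$ by a nonzero vector $\mathbf x_\B\in\F_q^3$ of coefficients of its equation. The vectors of the lines through a point $\gamma$ lie in a two-dimensional subspace $E_\gamma$. The forms of degree $k-2$ in three variables make up a space of dimension $r=\binom k2$. Since $1\le k-2<q$, no nonzero form vanishes at every $\mathbf x_\B$. Hence there is a set $\mathcal I$ of $r$ lines such that only the zero form vanishes at all $\mathbf x_\B$ with $\B\in\mathcal I$.

Multiplication by a generator of $\F_{q^3}^*$ is a linear map $\sigma$ of $\F_q^3$ that permutes the $K$ lines in one cycle. Each set $\sigma^n\mathcal I$ has the same property as $\mathcal I$, and each line belongs to $\sigma^n\mathcal I$ for at most $J=r\lceil N/K\rceil$ values $n\in[N]$. So we can choose $J$ request vectors such that, for every $n$, every user in $\sigma^n\mathcal I$ requests file $n$ in at least one of them.

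Consider a library $\mathbf W$ whose $NF$ symbols are forms of degree $k-2$. Such libraries form a space of dimension $rNF$, and the linear maps of the scheme act on them coefficientwise. Impose the following linear conditions.
\begin{itemize}
\item For every $\gamma$, the restriction of $Z_\gamma(\mathbf W)$ to $E_\gamma$ is zero. A binary form of degree $k-2$ has $k-1$ coefficients, so there are at most $\Gamma(k-1)MF$ conditions.
\item For each of the $J$ request vectors, $X_{\mathbf d}(\mathbf W)=0$. There are at most $JrRF$ conditions.
\end{itemize}
Suppose that $\mathbf W$ satisfies them. Applying~\eqref{eq-kernel} to the ordinary library $\mathbf W(\mathbf x_\B)$ shows that file $n$ of $\mathbf W$ vanishes at $\mathbf x_\B$ for every $\B\in\sigma^n\mathcal I$. Thus $\mathbf W=0$. Counting dimensions gives
\[
rN\le\Gamma(k-1)M+JrR\le rN\Big(\frac{2s}{k}+\frac{2rR}{K}\Big).
\]
Since $2s/k\le2/3$ and $2r=k(k-1)\le12s^2$, we obtain $R\ge K/(36s^2)$. Together with~\eqref{eq-plane}, this proves the theorem.

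\section{Conclusion}
We proposed a coded placement based on noncommuting derivations, which asymptotically reduces the known load for $t$-design and $t$-GDD topologies by a factor of at least $t!$. Under MDS placement and linear delivery, the resulting load is the exact asymptotic optimum for the combinatorial topology, and for the worst $t$-design whenever a design on $N/M$ points exists. Removing the factor $L+1$ for unrestricted schemes, determining the load of each individual design, and obtaining the same gain with small subpacketization remain open.

\appendices
\section{Proof of Corollary~\ref{cor-compare}}\label{app-compare}
Write~\eqref{eq-CWEC} as
\[
\Rold=\frac{\binom{\Gamma-s}{t}}{\binom{s+t}{t}\binom Lt}(1-p_1-p_2),
\]
where $p_1$ and $p_2$ are the two subtracted terms of the numerator divided by $\binom\Gamma{s+t}$. Since $s\ge4$ and $L\mu<1$,
\[
p_1=\frac{\binom{L-t}{s}}{\binom{\Gamma-t}{s}}\le\Big(\frac{L\mu}{s}\Big)^s\le\frac{L\mu}{256}.
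\]
The number $p_2$ is at most the probability that a random $(s+t)$-subset of $[\Gamma]$ meets a fixed block in at least $t+1$ points. By Markov's inequality, $p_2\le\frac{s+t}{s(t+1)}L\mu\le L\mu/2$. Moreover,
\[
\frac{\binom{\Gamma-s}{t}}{\binom\nu t}=s^t\prod_{i=0}^{t-1}\frac{\Gamma-s-i}{\Gamma-is}\ge s^t\,\frac{\Gamma-s-1}{\Gamma}\ge s^t\Big(1-\frac54\mu\Big),
\]
because the factors with $i\ge2$ are at least $1$.

We claim that $(1-\frac54\mu)(1-p_1-p_2)\ge1-L\mu$. If $L=2$, this holds because $p_1=p_2=0$. If $L\ge3$, it holds because $\frac5{12}+\frac1{256}+\frac12<1$. Hence
\[
\frac{\Rold}{\Rone}\ge\frac{s^t}{\binom{s+t}{t}}=\prod_{i=1}^t\frac{is}{s+i}.
\]
The first two factors have product at least $16/15$, and the others are at least $1$.

\end{document}
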